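\documentclass[reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\FinGp}{\mathsf{FinGp}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\CExt}{\mathsf{CExt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\diag}{diag}

\begin{document}

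\title[Satellites of finite groups]{Satellites of finite groups:\\ Existence, exactness and conciseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goedecke and Van der Linden defined homology without projectives as a limit over central extensions. We determine how their second homology behaves in the category of finite groups. A finite group has homology with coefficients in every Birkhoff subcategory if and only if its Sylow subgroups are cyclic. For a subcategory defined by a single law the homology always exists, and it fits into the Everaert sequence precisely when the law is concise. For ordinary laws, exactness is thus equivalent to the open conciseness problem for residually finite groups. For profinite laws we solve the problem negatively: using $K_2$, we construct a profinite word with exactly two values and infinite verbal subgroup.
\end{abstract}

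\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $I$ be the reflector of a pointed exact protomodular category onto a Birkhoff subcategory $\B$. In \cite{GVdL}, Goedecke and Van der Linden define the homology of an object $A$ as a satellite. In degree two, $H_2(A,I)$ is the limit of the kernels of all central extensions of $A$. In a semi-abelian category with enough projectives this limit exists, and each extension $f\colon B\to A$ induces an exact \defn{Everaert sequence}, which ends in
\begin{equation}\label{Sequence}
H_2(A,I)\xrightarrow{\ \delta^2_f\ }K[I_1f]\xrightarrow{\ \gamma^1_f\ }IB\longrightarrow IA\longrightarrow 0.
\end{equation}
Here $I_1f$ is the centralisation of $f$. The definition is designed for categories without enough projectives, where it leaves two basic questions open. Does the limit exist? If it does, is \eqref{Sequence} exact?

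The test case in \cite{GVdL} is the category $\FinGp$ of finite groups. With coefficients in abelianisation, the limit is shown there to be the Schur multiplier. We take up both questions in $\FinGp$ for arbitrary coefficients. Both answers turn out to be negative.

\subsection{Existence}

The first question admits a complete answer (Theorem~\ref{Theorem-Existence}): \emph{the homology $H_2(A,I)$ of a finite group $A$ exists for every Birkhoff subcategory of $\FinGp$ if and only if all Sylow subgroups of $A$ are cyclic.} In particular, for suitable coefficients the Klein four-group has no second homology.

\subsection{Exactness and conciseness}

Birkhoff subcategories of $\FinGp$ are defined by sets of profinite words. When one word suffices, homology always exists, and the second question becomes a question of P.~Hall. A word is \emph{concise} in a class of groups when, in each group of the class on which it takes finitely many values, those values generate a finite subgroup. Hall asked whether every word is concise in all groups, and Ivanov \cite{Ivanov} found a counterexample. The same question for residually finite groups, raised by Jaikin-Zapirain \cite{Jaikin} and Segal \cite{Segal}, is to our knowledge still open.

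We show that \emph{the sequence \eqref{Sequence} is exact for all finite groups if and only if the defining word is concise in profinite groups} (Theorem~\ref{Theorem-Concise}). For an ordinary word this is exactly the Jaikin-Zapirain--Segal problem.

Our main construction settles the problem for profinite words (Theorem~\ref{Theorem-Word}): \emph{there is a profinite word in two variables which, on some finitely generated profinite group, takes only the values $1$ and $z$, where $z$ has infinite order.} Hence there is a Birkhoff subcategory for which the homology of every finite group exists, while the Everaert sequence fails to be exact. We do not settle the problem for ordinary words. The example shows that a positive solution would have to use the finite length of the word.

\subsection{Earlier work}

For homology in the presence of projectives we refer to \cite{EVdL, Everaert}, for a comparison of the available definitions to \cite{Goedecke}, and for recent work on the Hopf formulae to \cite{CE, AVdL}. The group $L(A)$ which we use throughout is the profinite form of the Baer invariant of Fr\"ohlich \cite{Froehlich} and Leedham-Green and McKay \cite{LGM}. Passing to a pro-completion is a familiar device in categorical algebra; see \cite{JJ}. Its limit, however, need not lie in the category one started from, and this is what concerns us here.

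The symbol in Section~\ref{Section-Exactness} comes from the explicit reciprocity laws of Br\"uckner, Vostokov \cite{Vostokov} and Kato \cite{Kato}. Our choice of its arguments is modelled on the torsion in $K_2(\Z[t]/(t^n))$ found by Geller and Roberts \cite{GR}. Profinite laws of matrix groups go back to Zubkov \cite{Zubkov}, and words with prescribed values on a given finite simple group were constructed by Lubotzky \cite{Lubotzky}. Lemma~\ref{Lemma-Laws} is a variant of the non-finitely based systems of laws of Vaughan-Lee \cite{VL}, Bryant \cite{Bryant} and Kleiman \cite{Kleiman}.

\subsection{Structure of the text}

Section~\ref{Section-Preliminaries} translates the categorical notions into the language of words. In Section~\ref{Section-Hopf} we prove a Hopf formula, deduce criteria for existence and exactness (Theorem~\ref{Theorem-Criterion}), and make the connection with conciseness. Section~\ref{Section-Exactness} contains the word with two values. Section~\ref{Section-Existence}, which is independent of it, determines the groups whose homology always exists.

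\section{Preliminaries}\label{Section-Preliminaries}

\subsection{Profinite groups}\label{Subsection-Profinite}

Homomorphisms of profinite groups are continuous. Unless we say otherwise, subgroups are closed and generation is topological; this applies in particular to derived subgroups. We use the following standard facts \cite{RZ}, \cite[Chapter~22]{FJ}.

A profinite group is projective if and only if each of its Sylow subgroups is a free pro-$p$ group. Every finite group $A$ has a \defn{universal Frattini cover}: a surjection $\Pi\to A$, with $\Pi$ finitely generated and projective, whose kernel lies in the Frattini subgroup $\Phi(\Pi)$. Frattini subgroups are pronilpotent. In a finitely generated profinite group, surjective endomorphisms are bijective and the open fully invariant subgroups form a neighbourhood basis of $1$. Subgroups of free pro-$p$ groups are free. A non-trivial normal subgroup of infinite index in a non-abelian free pro-$p$ group has infinite rank.

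\subsection{Words}\label{Subsection-Words}

A \defn{profinite word} is an element $w$ of a free profinite group $\Fh_n$ of finite rank. It is \defn{ordinary} when it lies in the abstract free group on the generators. It induces a continuous map $w\colon G^n\to G$ on each profinite group $G$, and it is a \defn{law} of $G$ when this map is trivial. For a set $W$ of profinite words, $W(G)$ is the subgroup generated by all their values.

The finite groups with $W(G)=1$ form a Birkhoff subcategory $\B$ of $\FinGp$, with reflector $IG=G/W(G)$. Every Birkhoff subcategory of $\FinGp$ is closed under subgroups, quotients and finite products, and so arises in this way by Reiterman's theorem \cite{Reiterman}.

Projective groups are a convenient source of words. Suppose that $\Pi$ is projective and that $r\colon\Fh_n\to\Pi$ is a surjection, and choose a section $s$ of $r$. For $u\in\Pi$, the value of the word $s(u)$ at a tuple $\phi\colon\Fh_n\to G$ is $(\phi s)(u)$. Hence the values of $s(u)$ on $G$ are precisely the elements $\psi(u)$, for homomorphisms $\psi\colon\Pi\to G$.

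\subsection{Central extensions}\label{Subsection-Central}

A normal subgroup $K$ of $G$ is \defn{marginal} when $w(g)=w(g')$ for all $w\in W$ and all tuples $g$, $g'$ which are congruent modulo $K$. Taking $g'$ to be a conjugate of $g$ by an element of $K$, we see that $K$ then centralises $W(G)$.

Let $f\colon B\to A$ be an \defn{extension}, that is, a surjection of finite groups, with kernel $K[f]$ and kernel pair $R[f]$. By the construction of $I_1$ in \cite[Section~2]{GVdL}, it is \defn{central} when the first projection $W(R[f])\to W(B)$ is injective. Now $W(R[f])$ contains the diagonal copy of $W(B)$, and it is generated by the pairs $(w(g),w(g'))$ with $f(g)=f(g')$. So $f$ is central if and only if $K[f]$ is marginal.

It follows that central extensions of $A$ are stable under pullback, under fibre products over $A$ and under quotients over $A$. Moreover,
\begin{equation}\label{Supplement}
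W(B_0)=W(B)\quad\text{if $f$ is central, $B_0\leq B$ and $f(B_0)=A$.}
\end{equation}

\subsection{Homology}

Write $\CExt_A$ for the category of finite central extensions of $A$ and homomorphisms over $A$. By the cofinality arguments leading to \cite[Corollary~4.10]{GVdL}, the homology $H_2(A,I)$ is the limit in $\FinGp$ of
\begin{equation}\label{Diagram}
\ker\colon \CExt_A\longrightarrow\FinGp,
\end{equation}
and it exists precisely when this limit does. The maps $\delta^2_f$ are the legs of the limit cone.

The sequence \eqref{Sequence} depends only on the centralisation of $f$, and it is always exact at $IB$ and $IA$. When $f$ is central, the kernel of $\gamma^1_f$ is $K[f]\cap W(B)$. We therefore say that the homology of $A$ is \defn{exact} when $\delta^2_f$ has image $K[f]\cap W(B)$ for every central extension $f\colon B\to A$.

\section{A Hopf formula for finite groups}\label{Section-Hopf}

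In this section we compute the limit of \eqref{Diagram} in the category $\Gp$ of all groups, and read off when it yields homology in $\FinGp$. We fix a set of words $W$ and a finite group $A$.

\begin{notation}\label{Notation-L}
Choose a surjection $\varepsilon\colon\Fh_d\to A$, with kernel $R$. Let $M$ be the subgroup generated by all $w(g)^{-1}w(g')$, where $w\in W$ and the tuples $g$, $g'$ in $\Fh_d$ are congruent modulo $R$. It is normal and contained in $R\cap W(\Fh_d)$. Put
\[
E=\Fh_d/M\qquad\text{and}\qquad L(A)=\frac{R\cap W(\Fh_d)}{M}.
\]
The open subgroup $R/M$ of $E$ is marginal, so the profinite group $L(A)$ is abelian.
\end{notation}

\begin{proposition}\label{Proposition-Hopf}
The group $L(A)$ is the limit of \eqref{Diagram} in $\Gp$. Its leg $\lambda_f$ at a central extension $f\colon B\to A$ is induced by any lift $\Fh_d\to B$ of $\varepsilon$, and has image $K[f]\cap W(B)$. The order of $L(A)$ involves only primes dividing $|A|$.
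\end{proposition}

\begin{proof}
Since $K[f]$ is marginal, a lift of $\varepsilon$ kills $M$, and any two lifts agree on $W(\Fh_d)$. Thus the $\lambda_f$ form a cone. By \eqref{Supplement} a lift maps $W(\Fh_d)$ onto $W(B)$, so the image of $\lambda_f$ is as stated.

Each open normal subgroup $U\leq R/M$ of $E$ gives a central extension $f_U\colon E/U\to A$. The legs at these extensions separate the points of $L(A)$, and every central extension receives a morphism from some $f_U$.

Let $(x_f)$ be a compatible family of elements of the kernels. The projection $A\times IB\to A$ is central and receives a morphism from $1_A$, so the corresponding member of the family is trivial. It also receives the canonical morphism from $f$, whence $x_f\in W(B)$. In particular $x_{f_U}$ lies in the image of $L(A)$ for every $U$. By compactness these elements come from a single $x\in L(A)$, and then $\lambda_f(x)=x_f$ for all $f$.

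Finally, let $B_0\leq B$ be minimal with $f(B_0)=A$. Then $K[f]\cap B_0\leq\Phi(B_0)$, so $|B_0|$ and $|A|$ have the same prime divisors. By \eqref{Supplement}, the image of $\lambda_f$ lies in~$B_0$.
\end{proof}

\begin{theorem}\label{Theorem-Criterion}
Let $tL(A)$ denote the abstract subgroup of elements of finite order in $L(A)$.
\begin{enumerate}
\item $H_2(A,I)$ exists if and only if $tL(A)$ is finite, and then $H_2(A,I)=tL(A)$.
\item The homology of $A$ exists and is exact if and only if $L(A)$ is finite.
\item If $W$ is finite, then $H_2(A,I)$ exists.
\end{enumerate}
\end{theorem}

\begin{proof}
A cone on \eqref{Diagram} with finite vertex $X$ is the same as a homomorphism $X\to tL(A)$. So if $tL(A)$ is finite, it is the limit in $\FinGp$. Conversely, suppose that a finite group $H$ is the limit. Taking $X$ cyclic of order $n$ shows that at most $|H|$ elements of $L(A)$ have order dividing $n$. As $n$ is arbitrary, $tL(A)$ is finite.

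By Proposition~\ref{Proposition-Hopf}, the homology is exact precisely when $tL(A)$ and $L(A)$ have the same image under each $\lambda_f$, that is, when $tL(A)$ is dense. A finite subgroup is dense only if it is the whole group. This gives (2).

If $W$ is finite, its words take finitely many values on $E$. Then $W(E)$ and its open subgroup $L(A)$ are finitely generated. Since only finitely many primes are involved, $L(A)$ is a finite product of finitely generated $\Z_p$-modules, and its torsion subgroup is finite.
\end{proof}

\begin{definition}
A profinite word $w$ is \defn{concise in profinite groups} when $w(G)$ is finite for every profinite group $G$ on which $w$ takes finitely many values.
\end{definition}

\begin{theorem}\label{Theorem-Concise}
Let $\B$ be defined by a single profinite word $w$. The homology of every finite group is exact if and only if $w$ is concise in profinite groups. When $w$ is ordinary, this holds if and only if $w$ is concise in residually finite groups.
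\end{theorem}

\begin{proof}
If $w$ is concise in profinite groups, then $w(E)$ is finite, and so is $L(A)$.

Conversely, suppose that $w$ takes finitely many values on a profinite group $G$. By continuity and compactness, $G$ has an open marginal subgroup $K$. Put $A=G/K$. For each open normal subgroup $U\leq K$ of $G$ the extension $G/U\to A$ is central, so
\[
|w(G/U)|\leq |L(A)|\cdot|w(A)|
\]
by Proposition~\ref{Proposition-Hopf}. If the homology of $A$ is exact, then $L(A)$ is finite, hence so is $w(G)$.

For the last assertion, note that profinite groups are residually finite. In the other direction, if an ordinary word takes finitely many values on a residually finite group, then by continuity it takes the same values on the profinite completion.
\end{proof}

\begin{example}[Ordinary words with exact homology]
Outer commutator words are concise in all groups \cite{Wilson}, and Engel words are concise in residually finite groups \cite{DMS}. So finite groups have exact second homology relative to the nilpotent groups of a given class, the soluble groups of a given derived length, and the $n$-Engel groups. For $w=[x,y]$ we recover \cite[Example~4.15]{GVdL}.
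\end{example}

\section{Homology without exactness}\label{Section-Exactness}

This section constructs a profinite word which is not concise. In Subsection~\ref{Subsection-Symbol} we define symbols on $\Z_p[[t]]$, and from them central extensions of $\SL_3(\Z_p[[t]])$. In Subsection~\ref{Subsection-Elements} we find pairs of units whose symbol is almost unaffected by substitutions for $t$. In Subsection~\ref{Subsection-Word} we express these symbols by a word.

Throughout, $p$ is a prime with $p\equiv 1\pmod{37}$, for instance $p=149$, and $\Lambda=\Z_p[[t]]$.

\subsection{A symbol}\label{Subsection-Symbol}

Let $\Oc$ be the $p$-adic completion of $\Lambda[t^{-1}]$. It consists of the series $\sum_{n\in\Z}a_nt^n$ over $\Z_p$ with $a_n\to0$ as $n\to-\infty$, and its units are the elements not divisible by $p$. Let $\varphi$ be the substitution $t\mapsto t^p$ and let $D=t\,\frac{d}{dt}$. For units $u$ and $v$ put
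\[
\del u=\frac{Du}{u},\qquad
\ell(u)=\frac1p\log\frac{u^p}{\varphi u},\qquad
\Theta(u,v)=\ell(u)\,\del v-\ell(v)\,\varphi(\del u).
\]
These are elements of $\Oc$. The map $\Theta$ is bimultiplicative, and $D\ell(u)=\del u-\varphi(\del u)$. The next lemma is known from the theory of reciprocity laws \cite{Vostokov, Kato}; we include a proof.

\begin{lemma}\label{Lemma-Steinberg}
If $u$ and $1-u$ are units of $\Oc$, then $\Theta(u,1-u)\in D\Oc+p^k\Oc$ for every $k\geq1$.
\end{lemma}

\begin{proof}
Put $y=-\ell(u)$. Then $\varphi u=u^p\exp(py)$ and $\varphi(\del u)=\del u+Dy$. Define
\[
r_n(X)=\Bigl(X\frac{d}{dX}\Bigr)^n\frac{X}{1-X}\in\Z\Bigl[X,\frac1{1-X}\Bigr]
\qquad\text{and}\qquad
a=\frac1p\log\frac{(1-u)^p}{1-u^p}.
\]
Expanding $\log(1-u^p\exp(py))$ in powers of $y$ gives
\[
\ell(1-u)=a+\sum_{n\geq1}\frac{p^{n-1}y^n}{n!}\,r_{n-1}(u^p).
\]
Since $p$ is odd, the series
\[
b=ya+\sum_{n\geq1}\frac{p^{n-1}y^{n+1}}{(n+1)!}\,r_{n-1}(u^p)
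\]
converges in $\Oc$. From $Da=\del(1-u)+r_0(u^p)\,\del u$ and $Dr_{n-1}(u^p)=p\,r_n(u^p)\,\del u$ we obtain
\[
Db=\ell(1-u)\,Dy+y\,\del(1-u)+\bigl(\ell(1-u)-a\bigr)\del u=-\Theta(u,1-u)-a\,\del u.
\]
It remains to deal with $a\,\del u$. Put $q=p^k$. In $(\Z/q)[[X]]$ we have
\[
\frac1p\log\frac{(1-X)^p}{1-X^p}=-\sum_{p\nmid j}\frac{X^j}{j}
=-\frac{1}{1-X^q}\sum_{0<j<q,\ p\nmid j}\frac{X^j}{j}.
\]
The two outer expressions lie in the subring $(\Z/q)[X,(1-X)^{-1}]$, so we may substitute $u$ for $X$. As $D(u^q)\equiv0\pmod q$, it follows that
\[
a\,\del u\equiv-D\Bigl(\frac{1}{1-u^q}\sum_{0<j<q,\ p\nmid j}\frac{u^j}{j^2}\Bigr)\pmod q.\qedhere
\]
\end{proof}

\begin{notation}
Let $N$ be a positive integer whose $p$-part is $p^k>1$. We write $c_N(u,v)\in\Z/p^k$ for the coefficient of $t^N$ in $\Theta(u,v)$, reduced modulo $p^k$.
\end{notation}

The coefficient of $t^N$ in an element of $D\Oc$ is divisible by $N$. So Lemma~\ref{Lemma-Steinberg} gives the Steinberg relation
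\begin{equation}\label{Steinberg}
c_N(u,1-u)=0\qquad\text{whenever $u$ and $1-u$ are units of $\Oc$.}
\end{equation}
For units $u$ and $v$ of $\Lambda$, the definition shows that $c_N(u,v)$ depends only on their images in the finite local ring $\Lambda_N=\Lambda/(p^{k+1},t^{N+1})$.

Write $h_{12}(u)=\diag(u,u^{-1},1)$ and $h_{13}(v)=\diag(v,1,v^{-1})$.

\begin{corollary}\label{Corollary-Extension}
There is a profinite extension of $\SL_3(\Lambda)$ by a central subgroup $\Z/p^k$ in which, for all $u,v\in\Lambda^\times$, the commutator of any lifts of $h_{12}(u)$ and $h_{13}(v)$ is $c_N(u,v)$.
\end{corollary}

\begin{proof}
For a commutative local ring whose residue field has more than five elements, $K_2$ is generated by the Steinberg symbols $\{u,v\}$, subject only to bimultiplicativity and $\{u,1-u\}=1$. This is a theorem of van der Kallen \cite{vdK}. Hence $c_N$ defines a homomorphism $K_2(\Lambda_N)\to\Z/p^k$.

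The Steinberg group of $\Lambda_N$ is an extension of $\SL(\Lambda_N)$ by the central subgroup $K_2(\Lambda_N)$. In it, $\{u,v\}$ is the commutator of lifts of $h_{12}(u)$ and $h_{13}(v)$ \cite[\S\S5, 8]{Milnor}. Push this extension out along $c_N$, restrict it to the finite group $\SL_3(\Lambda_N)$, and pull it back to $\SL_3(\Lambda)$.
\end{proof}

\subsection{Symbols of bounded order}\label{Subsection-Elements}

For $x\in t\Lambda$ and $n\geq2$, consider the units
\[
u_n(x)=\frac{1-x}{1-x^n}\qquad\text{and}\qquad v_n(x)=\frac{1-x^{n-1}}{1-x^n}.
\]

\begin{lemma}\label{Lemma-Theta}
Let $x_1$ be the coefficient of $t$ in $x$, and put $\theta=c_N(u_n(x),v_n(x))$.
\begin{enumerate}
\item We have $n\theta=0$.
\item If $n>N$, then $\theta=0$.
\item If $n=N$, then $\theta=-x_1^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $t^{N+1}$ to $x$ does not change $\theta$, so for (1) we may assume that $x$ is a unit of $\Oc$. Since $1-u_n(x)=x\,v_n(x)$, relation \eqref{Steinberg} gives
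\[
\theta=-c_N(u_n(x),x)=c_N(1-x^n,x)-c_N(1-x,x)=c_N(1-x^n,x).
\]
Therefore $n\theta=c_N(1-x^n,x^n)=0$.

If $u\equiv1-at^j$ modulo $t^{j+1}$, with $j\geq 1$, then $\ell(u)\equiv-at^j$ and $\del u\equiv-jat^j$ modulo $t^{j+1}$, while $t^{pj}$ divides $\varphi(\del u)$. Apply this to $u_n(x)$ with $j=1$ and $a=x_1$, and to $v_n(x)$ with $j=n-1$ and $a=x_1^{n-1}$. We find
\[
\Theta(u_n(x),v_n(x))\equiv(n-1)x_1^nt^n\pmod{t^{n+1}},
\]
which proves (2) and (3).
\end{proof}

\subsection{The word}\label{Subsection-Word}

Let $P$ be the pro-$p$ group of matrices in $\SL_3(\Lambda)$ which are upper unitriangular modulo $t$. Choose a primitive $37$th root of unity $\zeta\in\Z_p$, and put $(m_1,m_2,m_3)=(1,3,-4)$. Let $\tau=\diag(\tau_1,\tau_2,\tau_3)\in\SL_3(\Z_p)$ be the element of order $37$ with
\[
\tau_1/\tau_2=\zeta^{m_1},\qquad \tau_2/\tau_3=\zeta^{m_2},\qquad \tau_3/\tau_1=\zeta^{m_3},
\]
and put $\Gamma=P\rtimes\langle\tau\rangle\leq\SL_3(\Lambda)$. We write $e_{ij}(a)$ for elementary matrices.

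Let $\F$ be the free pro-$p$ group on $y_1,y_2,y_3$. Let $\Pi=\F\rtimes\langle\sigma\rangle$, where $\langle\sigma\rangle$ is the group of $37$-adic integers and
\[
\sigma y_i\sigma^{-1}=y_i^{\zeta^{m_i}}.
\]
The Sylow subgroups of $\Pi$ are free, so $\Pi$ is projective. It is generated by $\sigma$ and $y_1y_2y_3$, because the $\zeta^{m_i}$ are distinct modulo $p$. There is a homomorphism $\rho\colon\Pi\to\Gamma$ with
\[
\rho(\sigma)=\tau,\qquad \rho(y_1)=e_{12}(1),\qquad\rho(y_2)=e_{23}(1),\qquad\rho(y_3)=e_{31}(t).
\]

\begin{lemma}\label{Lemma-Alpha}
There are elements $\alpha_n,\beta_n\in\F$ for $n\geq 2$, with $\beta_n\to1$, having the following property. Let $a_1,a_2,a_3\in\Lambda$ be such that $x=a_1a_2a_3$ lies in $t\Lambda$. If a homomorphism $\F\to\SL_3(\Lambda)$ sends $y_1,y_2,y_3$ to $e_{12}(a_1),e_{23}(a_2),e_{31}(a_3)$, then it sends $\alpha_n$ to $h_{12}(u_n(x))$ and $\beta_n$ to $h_{13}(v_n(x))$.
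\end{lemma}

\begin{proof}
Use the relation $[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab)$ and induction on $3m+j-i$. This shows that $\rho(\F)$ contains $e_{ij}(t^m)$ whenever $m\geq0$ and $3m+j-i>0$. So it contains every elementary matrix in $P$. For $u=1+s$ with $s\in t\Lambda$ and $j=2,3$, it then contains
\[
h_{1j}(u)=e_{j1}(-s/u)\,e_{1j}(1)\,e_{j1}(s)\,e_{1j}(-1/u).
\]
Choose $\alpha_n$ and $\beta_n$ with $\rho(\alpha_n)=h_{12}(u_n(t))$ and $\rho(\beta_n)=h_{13}(v_n(t))$. Since $v_n(t)\to1$ and $\F\to\rho(\F)$ is an open map, we can arrange that $\beta_n\to1$.

Consider the continuous map $\Sigma\colon P\to\SL_3(\Lambda)$ given by
\[
\begin{pmatrix}g_{11}&g_{12}&g_{13}\\ tg_{21}&g_{22}&g_{23}\\ tg_{31}&tg_{32}&g_{33}\end{pmatrix}
\longmapsto
\begin{pmatrix}g_{11}(x)&a_1g_{12}(x)&a_1a_2g_{13}(x)\\ a_2a_3g_{21}(x)&g_{22}(x)&a_2g_{23}(x)\\ a_3g_{31}(x)&a_1a_3g_{32}(x)&g_{33}(x)\end{pmatrix}.
\]
If $a_1a_2\neq0$, it is the substitution $t\mapsto x$ followed by conjugation with $\diag(a_1a_2,a_2,1)$, so it is a homomorphism. By continuity in $a_1$ and $a_2$, it is a homomorphism in all cases. The homomorphism in the statement agrees with $\Sigma\rho$ on the generators $y_i$, and the result follows.
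\end{proof}

For $i\geq0$ put $k_i=2^i$ and $N_i=(p-1)p^{k_i}$. Since $\beta_n\to1$, the product
\[
\omega=\prod_{i\geq1}[\alpha_{N_i},\beta_{N_i}]
\]
converges in $\F$.

For each $i\geq1$, take the extension of Corollary~\ref{Corollary-Extension} with $N=N_i$, restrict it to $\Gamma$, and reduce its kernel modulo $p^{k_i-k_{i-1}}$. Let $G$ be the fibre product of all these extensions over $\Gamma$. It is a profinite extension of $\Gamma$ by the central subgroup
\[
Z=\prod_{i\geq1}\Z/p^{k_i-k_{i-1}}.
\]
The element $z=(-1,-1,\dots)$ of $Z$ generates a copy of $\Z_p$.

Finally, there is a surjection $\Gamma\to A=\Fp^3\rtimes\langle\tau\rangle$. On $P$, it records the constant terms of the entries $(1,2)$ and $(2,3)$ and the linear term of the entry $(3,1)$, modulo~$p$.

\begin{proposition}\label{Proposition-Values}
Let $\psi\colon\Pi\to G$ be a homomorphism. Suppose that $\psi(\sigma)$ maps to $\tau$ in $\Gamma/P$ and that each $\psi(y_i)$ has non-trivial image in $A$. Then $\psi(\omega)=z$. In all other cases $\psi(\omega)=1$.
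\end{proposition}

\begin{proof}
Write $\bar\psi\colon\Pi\to\Gamma$ for the induced homomorphism, and put $g_i=\bar\psi(y_i)\in P$. The assertion is invariant under conjugation, so by Sylow's theorem we may assume that $\bar\psi(\sigma)=\tau^j$. Then
\[
\tau^jg_i\tau^{-j}=g_i^{\zeta^{m_i}}.
\]
The logarithm converges $t$-adically on $P$ and embeds it in the $3\times3$ matrices over $\Q_p[[t]]$. Conjugation by $\tau^j$ multiplies $\log g_i$ by $\zeta^{m_i}\neq1$.

If $j\equiv0\pmod{37}$, then every $g_i$ is trivial. Otherwise conjugation by $\tau^j$ fixes the diagonal, and acts on the six other entries by the six distinct scalars $\zeta^{\pm jm_r}$. Hence each $g_i$ is either trivial or an elementary matrix. In the second case, $m_i\equiv\pm jm_r\pmod{37}$ for some $r$.

If at most one $g_i$ is non-trivial, then $\bar\psi(\F)$ is procyclic. So $\psi(\F)$ is abelian, and $\psi(\omega)=1$. Suppose instead that $g_i$ and $g_{i'}$ are non-trivial for some $i\neq i'$, with corresponding indices $r$ and $r'$. Then $m_im_{r'}\equiv\pm m_{i'}m_r\pmod{37}$. The products of two of the numbers $1,3,4$ are $1,3,4,9,12,16$, and these are distinct modulo $37$ even up to sign. It follows that $r=i$, so $j\equiv\pm1$.

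If $j\equiv1$, then $(g_1,g_2,g_3)=(e_{12}(a_1),e_{23}(a_2),e_{31}(a_3))$ with $a_3\in t\Lambda$. If $j\equiv-1$, the $g_i$ are the inverse transposes of such matrices, now with $a_1,a_2\in t\Lambda$. In both cases put $x=a_1a_2a_3$. By Lemma~\ref{Lemma-Alpha},
\[
\bar\psi(\alpha_n)=h_{12}(u_n(x)^{j})\quad\text{and}\quad\bar\psi(\beta_n)=h_{13}(v_n(x)^{j}),\qquad j=\pm1.
\]
Therefore $\psi(\omega)$ lies in $Z$, and its $i$-th coordinate is
\[
\sum_{h\geq1}c_{N_i}\bigl(u_{N_h}(x),v_{N_h}(x)\bigr)\pmod{p^{k_i-k_{i-1}}}.
\]

We now apply Lemma~\ref{Lemma-Theta}. The terms with $h>i$ vanish. A term with $h<i$ is an element of $\Z/p^{k_i}$ killed by $p^{k_h}$, so it is divisible by $p^{k_i-k_{i-1}}$ and also vanishes. The remaining term is $-x_1^{N_i}$. Modulo $p^{k_i}$, this equals $-1$ if $x_1$ is a unit and $0$ otherwise.

So $\psi(\omega)=z$ if $x_1$ is a unit, and $\psi(\omega)=1$ if it is not. For $j\equiv-1$ we have $x_1=0$. For $j\equiv1$, the coefficient $x_1$ is a unit precisely when all three $g_i$ have non-trivial image in~$A$.
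\end{proof}

\begin{theorem}\label{Theorem-Word}
For every prime $p\equiv1\pmod{37}$, there are a profinite word $w$ in two variables and a two-generated, virtually pro-$p$ group $G_0$ such that $w$ takes exactly two values on $G_0$, while $w(G_0)\cong\Z_p$.

Relative to the Birkhoff subcategory of $\FinGp$ defined by $w$, the second homology of every finite group exists. For the group $A=\Fp^3\rtimes C_{37}$ above, it is not exact.
\end{theorem}

\begin{proof}
Choose a surjection $\Fh_2\to\Pi$ with a section $s$, and put $w=s(\omega)$. By projectivity, $\rho$ lifts to a homomorphism $\psi_0\colon\Pi\to G$. Let $G_0$ be its image. By Subsection~\ref{Subsection-Words} and Proposition~\ref{Proposition-Values}, the values of $w$ on $G_0$ are $1$ and $\psi_0(\omega)=z$.

Homology exists by Theorem~\ref{Theorem-Criterion}(3). The group $G_0$ maps onto $A$, and the kernel is marginal by Proposition~\ref{Proposition-Values}. Its finite quotients over $A$ are thus central extensions whose verbal subgroups have unbounded order. By Proposition~\ref{Proposition-Hopf}, $L(A)$ is infinite, and Theorem~\ref{Theorem-Criterion}(2) shows that the homology of $A$ is not exact.
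\end{proof}

\begin{remark}
The matrices $e_{12}(t)$ and $e_{21}(t)$ generate an abstract free group of rank two. So no open subgroup of $G_0$ satisfies a non-trivial ordinary law, and $w$ cannot be replaced by an ordinary word on this group.
\end{remark}

\section{Finite groups without homology}\label{Section-Existence}

We now determine which finite groups have homology with all coefficients. Subsection~\ref{Subsection-Cyclic} treats groups with cyclic Sylow subgroups. For every other group we place infinitely many torsion elements in $L(A)$, starting from the system of laws built in Subsection~\ref{Subsection-Laws}.

\subsection{Cyclic Sylow subgroups}\label{Subsection-Cyclic}

\begin{lemma}\label{Lemma-Cover}
If all Sylow subgroups of $A$ are cyclic, then there is a surjection $\Pi_0\to A$ with procyclic kernel, where $\Pi_0$ is projective and metabelian and has procyclic Sylow subgroups.
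\end{lemma}

\begin{proof}
By the theorem of H\"older, Burnside and Zassenhaus, $A=C_m\rtimes C_n$ with $m$ and $n$ coprime. For $p\mid m$, a generator of $C_n$ acts on the Sylow $p$-subgroup of $C_m$ by a unit of order prime to $p$. This unit lifts to a root of unity of the same order in $\Z_p$. Using these lifts, form
\[
\Pi_0=\prod_{p\mid m}\Z_p\rtimes\prod_{q\mid n}\Z_q.
\]
The action factors through $C_n$. So the kernel of $\Pi_0\to A$ is a direct product of procyclic groups of coprime orders.
\end{proof}

\begin{proposition}\label{Proposition-Cyclic}
If all Sylow subgroups of $A$ are cyclic, then $|L(A)|\leq|A|$ for every set of words $W$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Proposition-Hopf}, it suffices to show that $|K\cap W(B)|\leq|A|$ for each central extension $B\to A$ with kernel $K$. Lift $\Pi_0\to A$ to $B$. By \eqref{Supplement} we may replace $B$ with the image of the lift, so we may assume that $K$ is cyclic.

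Since $|A|$ kills $H^2(A,K)$, there is a homomorphism $B\to K\rtimes A$ over $A$ which restricts to $k\mapsto k^{|A|}$ on $K$. The extension $K\rtimes A\to A$ is central, being the quotient of $B\times_AB$ by the diagonal copy of $K$. By \eqref{Supplement} its verbal subgroup lies in the complement $A$. Hence $|A|$ kills the cyclic group $K\cap W(B)$.
\end{proof}

\subsection{An infinite system of laws}\label{Subsection-Laws}

\begin{lemma}\label{Lemma-Laws}
Let $p$ be any prime. There are ordinary words $v_1,v_2,\dots$, each a product of commutators, and finite groups $P_1,P_2,\dots$ of exponent dividing $p^5$, such that $v_m$ is a law of $P_n$ for $m<n$, while $v_n$ is not.
\end{lemma}

\begin{proof}
Using left-normed commutators, put
\[
v_n=[\,b,\,u,\,u^g,\,\dots,\,u^{g^{p-1}}\,],
\]
where $b=[x_1^{p^3},x_2]$, $u=[x_3,x_4,x_5]$ and $g=[y_1,z_1]\cdots[y_n,z_n]$.

Let $Q$ be the largest group of class two generated by $2n$ elements $a_1,\dots,a_{2n}$ of order $p$. It has exponent dividing $p^2$, and $Q'\cong\bigwedge^2\Fp^{2n}$. The element $c=\prod_i[a_{2i-1},a_{2i}]$ is an alternating tensor of rank $2n$. So no non-trivial power of $c$ is a product of fewer than $n$ commutators.

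Let $S$ be the commutative $\Fp$-algebra on generators $t_a$, for $a\in Q$, with the following relations: $t_a^2=0$; $t_at_{a'}=0$ if $a$ and $a'$ lie in different cosets of $\langle c\rangle$; and the products $\prod_{a\in C}t_a$ over the cosets $C$ of $\langle c\rangle$ are all equal. The last relations only identify basis elements of the socle, so the common product $\delta$ is non-zero. The radical $\mathfrak m$ of $S$ satisfies $\mathfrak m^{p+1}=0$, and $y^p=0$ for all $y\in\mathfrak m$. The group $Q$ acts on $S$ by translating the indices, and it fixes $\delta$.

For $h\in Q'$ and $y\in\mathfrak m$, put $\nu_h(y)=\prod_{i=0}^{p-1}h^iy$. Then $\nu_1(y)=0$ and $\nu_c(t_1)=\delta$. In general $\nu_h(y)$ is a sum of multiples of $\delta$, one for each coset $C$, and the terms for $C$ and $hC$ are equal. If $h\notin\langle c\rangle$, then $h$ permutes the cosets in orbits of length $p$, so $\nu_h(y)=0$. Thus $\nu_h=0$ whenever $h$ is a product of fewer than $n$ commutators.

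Let $\widetilde S$ be the product of $p^2$ copies of $S$, with radical $\widetilde{\mathfrak m}$. Form
\[
J=(1+\widetilde{\mathfrak m})\rtimes(Q\times C_{p^2}),\qquad
P_n=\bigl(\widetilde S\otimes\Fp[C_{p^4}]\bigr)\rtimes(J\times C_{p^4}).
\]
Here $Q$ acts diagonally, $C_{p^2}$ permutes the copies cyclically, and $1+\widetilde{\mathfrak m}$ acts on $\widetilde S$ by multiplication. The exponent of $J$ divides $p^3$, so that of $P_n$ divides $p^5$.

Evaluate $v_m$ in $P_n$. The power $x_1^{p^3}$ has central image in $J\times C_{p^4}$, so $b$ lies in the module $\widetilde S\otimes\Fp[C_{p^4}]$. Since $Q$ has class two, $u$ acts on this module as multiplication by some $1+y$ with $y\in\widetilde{\mathfrak m}$. The image $h$ of $g$ in $Q\times C_{p^2}$ is a product of $m$ commutators of $Q$. The value of $v_m$ is then $b\,\nu_h(y)$, with $\nu_h$ computed in each copy of $S$. It is trivial if $m<n$.

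For $m=n$, choose the $y_i$ and $z_i$ so that $h=c$. Let $x_3=(1+t_1,1,\dots,1)$, and let $x_4=x_5$ generate $C_{p^2}$. Then one coordinate of $y$ is $\pm t_1$. Let $x_1$ generate $C_{p^4}$, and let $x_2=1\otimes1$. Then $b=1\otimes\xi$ with $\xi\neq0$, so $b\,\nu_c(y)\neq0$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{Theorem-Existence}
For a finite group $A$, the following are equivalent.
\begin{enumerate}
\item $H_2(A,I)$ exists for every Birkhoff subcategory of $\FinGp$.
\item The homology of $A$ exists and is exact for every Birkhoff subcategory of $\FinGp$.
\item All Sylow subgroups of $A$ are cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{Proposition-Cyclic} and Theorem~\ref{Theorem-Criterion} show that (3) implies (2), which clearly implies (1). Suppose that (3) fails. We construct a set $W$ for which $tL(A)$ is infinite.

Let $A_1$ be a quotient of $A$ of least order having a non-cyclic Sylow subgroup, say for the prime $p$. Let $\Pi\to A_1$ be its universal Frattini cover. A Frattini extension of a group with cyclic Sylow subgroups is a quotient of the group $\Pi_0$ of Lemma~\ref{Lemma-Cover}. It is therefore metabelian with procyclic Sylow subgroups. By minimality, it follows that $\Phi(A_1)=1$. So the kernel of $\Pi\to A_1$ is $\Phi=\Phi(\Pi)$.

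\smallskip
\noindent\textit{Step 1: a chain of fully invariant subgroups.}
For a profinite group $G$, let $X(G)$ be the subgroup generated by the values of all ordinary laws of $A$. It is open when $G$ is finitely generated, and $G/X(G)$ has exponent dividing $\exp A$. Since $X(\Pi)\leq\Phi$, the group $X(\Pi)$ is pronilpotent. Write it as $Y\times Y_0$, where $Y$ is its Sylow $p$-subgroup.

The group $Y$ is open in a Sylow $p$-subgroup of $\Pi$, so it is a non-abelian free pro-$p$ group. Put $H=X(Y')$. This is a non-trivial normal subgroup of infinite index in $Y$. So it is free of infinite rank, and maps onto every finite $p$-group.

Let $V_n$ be the subgroup generated by the values on $H$ of the words $v_1,\dots,v_n$ of Lemma~\ref{Lemma-Laws}. Let $D$ be generated by $Y_0$ and the $p^5$-th powers of elements of $H$. These subgroups are fully invariant in $\Pi$, and $V_n\leq H'\leq\Pi''$. A surjection $H\to P_n$ shows that $V_n\not\leq V_{n-1}D$.

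For $n\geq2$, choose $N_n$ maximal among the open fully invariant subgroups of $\Pi$ with
\[
V_{n-1}D\leq N_n\leq X(\Pi)\qquad\text{and}\qquad V_n\not\leq N_n.
\]
Put $B_n=\Pi/N_n$ and $T=V_nN_n/N_n$. By maximality, $T$ is a non-trivial $p$-group with no proper non-trivial subgroup invariant under all endomorphisms of $\Pi$.

\smallskip
\noindent\textit{Step 2: endomorphisms of $\Pi$ which agree modulo $\Phi$ agree on $T$.}
First let $\phi$ be a non-surjective endomorphism, and consider the idempotent $e=\lim_k\phi^{k!}$. The subgroup $e(\Pi)$ is proper and $\Pi=\ker(e)\,e(\Pi)$, so $\ker(e)\not\leq\Phi$. Thus $e(\Pi)$ is a Frattini extension of a proper quotient of $A_1$, and is metabelian. Hence $e(V_n)=1$, and some power of $\phi$ kills $T$.

The maps of $T$ induced by non-surjective endomorphisms therefore form a finite nil semigroup, and such a semigroup is nilpotent. The subgroup generated by their images is consequently proper. It is invariant under all endomorphisms, so it is trivial. That is, every non-surjective endomorphism kills $T$.

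Next, let $\mathcal N$ be the group of automorphisms of $\Pi$ which are the identity modulo $\Phi$. It is normal in the full automorphism group. Let $\bar B$ be the quotient of $B_n$ by the image of the $p'$-part of $\Phi$. Then $T$ embeds in $\bar B$, and the image $\bar\Phi$ of $\Phi$ is a $p$-group contained in $\Phi(\bar B)$.

The automorphisms of $\bar B$ which are the identity modulo $\bar\Phi$ act freely on the set of lifts of a generating tuple of $\bar B/\bar\Phi$. So they form a $p$-group, and $\mathcal N$ has non-trivial fixed points on $T$. The subgroup of fixed points is invariant under automorphisms, by normality, and it is killed by all other endomorphisms. Hence it is all of $T$.

Two endomorphisms which agree modulo $\Phi$ are either both non-surjective, or are automorphisms differing by an element of $\mathcal N$. In each case they agree on $T$.

\smallskip
\noindent\textit{Step 3: the words.}
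We choose $n_1<n_2<\cdots$ and $u_i\in V_{n_i}\setminus N_{n_i}$ such that $u_i\in N_{n_j}$ for all $j\neq i$. For $j>i$ this is automatic. Given the earlier choices, let $N$ be the intersection of the $N_{n_j}$ with $j<i$. The chain $V_nN$ is eventually constant, so $V_n=V_{n-1}(V_n\cap N)$ for large $n$. For such $n$ we have $V_n\cap N\not\leq N_n$, and this supplies $n_i$ and $u_i$.

Lift $\varepsilon\colon\Fh_d\to A$ to a map $r\colon\Fh_d\to\Pi$ over $A_1$. It is surjective because $\Pi\to A_1$ is a Frattini cover. Choose a section $s$ of $r$, and put $w_i=s(u_i)$ and $q=p^5\exp A$. Define
\[
W=\{w_i\mid i\geq1\}\cup\{x^{q}\mid x\in X(\Fh_m)',\ m\geq1\}.
\]

We claim that each $B_{n_j}\to A_1$ is central for $W$. The group $X(B_{n_j})'$ is a quotient of $Y'$ in which $H$ has exponent dividing $p^5$. So the words $x^q$ are laws of $B_{n_j}$. Every homomorphism $\Pi\to B_{n_j}$ lifts to an endomorphism of $\Pi$. Hence $w_i$ is a law of $B_{n_j}$ for $i\neq j$, by full invariance of $N_{n_j}$. By Step~2, the value of $w_j$ at a tuple depends only on the image of that tuple in $A_1$. This proves the claim. Let $f_j$ be the central extension of $A$ obtained by pullback.

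\smallskip
\noindent\textit{Step 4: the torsion elements.}
We use Notation~\ref{Notation-L}. We have $s(Y)\leq X(\Fh_d)\leq R$ and $u_i\in H'\leq X(Y)'$, so $w_i\in X(R)'$. As an element of $\Fh_d$, the word $w_i$ is its own value at the free generators. Thus it defines an element of $L(A)$.

The open subgroup $R$ is a quotient of some $\Fh_m$. So $w_i^q$ is the value of a word $x^q\in W$ at a tuple in $R$. This tuple is congruent to the trivial one, whence $w_i^q\in M$ and $w_i\in tL(A)$.

Finally, $\lambda_{f_j}(w_i)$ is the image of $u_i$ in $B_{n_j}$, which is non-trivial precisely when $i=j$. The $w_i$ are therefore pairwise distinct in $tL(A)$. By Theorem~\ref{Theorem-Criterion}(1), $H_2(A,I)$ does not exist.
\end{proof}

\end{document}
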